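\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title[Nonlinear hyperbolic systems with variable multiplicities]{Nonlinear hyperbolic systems with variable multiplicities. Propagation of analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

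\begin{abstract}
We prove that analyticity propagates for nonlinear weakly hyperbolic systems in any space dimension, with coefficients depending on both time and space. First, we show that a solution of a fully nonlinear system with analytic Cauchy data stays analytic in the cone of determinacy if it is of Gevrey order $s<m/(m-1)$, where $m$ bounds the multiplicities. For $m\ge3$ the order $s=m/(m-1)$ is allowed too. This proves a conjecture of Spagnolo, which was formulated for semilinear systems and known for time-dependent coefficients and in one space dimension. The proof rests on linear estimates in thin complex strips. Second, we prove the general form of the conjecture: a solution of a semilinear system stays analytic if it belongs to $C^\infty$, or to any Gevrey class, in which the linear problems are well-posed with continuous dependence on the lower order terms.
\end{abstract}

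\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the analytic regularity of solutions $u:\Gamma\to\CC^N$ of the nonlinear Cauchy problem
\begin{equation}\label{eq:CP}
\left\{\begin{aligned}
&\partial_t^r u=F(t,x,Ju),\quad (t,x)\in\Gamma,\\
&\partial_t^ju|_{t=0}=u^0_j,\quad 0\le j<r,
\end{aligned}\right.
\end{equation}
in the cone
\[
\Gamma=\{(t,x)\in\R\times\R^n:\ 0\le t<T_*,\ |x|<R_*-ct\}.
\]
Here $n,N,r\ge1$ are arbitrary, and $Ju$ lists the derivatives $\partial^\beta u=\partial_t^{\beta_0}\partial_x^{\beta'}u$ with $|\beta|\le r$ and $\beta_0<r$. The function $F(t,z,w)$ is continuous, and holomorphic in $(z,w)$, for real $t$ and complex $(z,w)$ near the graph of $Ju$. We put
\[
A_\beta(t,x)=\frac{\partial F}{\partial w_\beta}(t,x,Ju),\qquad
\sigma(t,x;\tau,\xi)=\tau^r\Id-\sum_{|\beta|=r,\ \beta_0<r}A_\beta\,\tau^{\beta_0}\xi^{\beta'},
\]
and suppose that the coefficients of $\sigma$ are $C^\infty$ on $\Gamma$. This is automatic if $F$ and $u$ are $C^\infty$. Finally, we suppose that the system is hyperbolic along $u$ and that $\Gamma$ is a cone of determinacy. This means that, with $\nu=rN$,
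\begin{equation}\label{eq:hyp}
p:=\det\sigma=\prod_{j=1}^{\nu}\big(\tau-\lambda_j(t,x,\xi)\big),\qquad
-c|\xi|\le\lambda_1\le\dots\le\lambda_\nu\le c|\xi|,
\end{equation}
for $(t,x)\in\Gamma$ and $\xi\in\R^n$. These assumptions remain in force throughout.

If the data are analytic, the Cauchy--Kovalevskaya theorem provides an analytic solution for a short time. Spagnolo \cite{S2} conjectured that for a semilinear system
\begin{equation}\label{eq:semi}
\cL u:=\partial_tu-\sum_{l=1}^nA_l(t,x)\partial_{x_l}u=f(t,x,u)
\end{equation}
analyticity persists for as long as $u$ stays bounded in a class in which all the linear problems $\cL v+Bv=g$ are well-posed. The classes he names are $C^\infty$ and the Gevrey classes $\gamma^s$. By Bronshtein's theorem \cite{B2}, the classes $\gamma^s$ with $s<m/(m-1)$ qualify for every $\cL$ with multiplicities at most $m$, and \cite{S2} singles out this case. The conjecture therefore amounts to two questions:

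\begin{itemize}
\item[(Q1)] {\em Does analyticity propagate for all solutions of class $\gamma^s$ with $s<m/(m-1)$, in any dimension and with coefficients depending on $(t,x)$?}
\item[(Q2)] {\em If the linear problems for a given $\cL$ are well-posed in a larger Gevrey class, or in $C^\infty$, does analyticity propagate for solutions in that class?}
\end{itemize}

Two cases of (Q1) have been settled. We quote them as they are reported in \cite{S2}.

\begin{known}[D'Ancona and Spagnolo \cite{DS}]
Let the matrices $A_l$ depend on $t$ only. A solution of \eqref{eq:semi} on $[0,T]\times\R^n$ which is analytic at $t=0$, in the sense of $L^2$ bounds on its derivatives, remains so while it is bounded in $\gamma^s$ for some $s<m/(m-1)$.
\end{known}

\begin{known}[Spagnolo and Taglialatela \cite{ST}]
Let $n=1$. A solution of \eqref{eq:semi} which is analytic on the base of a cone of determinacy remains analytic on its sections while it is bounded in $\gamma^s$ for some $s<m/(m-1)$.
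\end{known}

The case of $(t,x)$-dependent coefficients with $n\ge2$ is left open in \cite{S2}, and we know of no later solution.

\smallskip
Let us place these results in context. For linear equations with analytic coefficients, multiplicities are no obstacle to global analytic solvability, as shown by Bony and Schapira \cite{BS}. For nonlinear strictly hyperbolic systems, propagation of analyticity is due to Lax \cite{Lax} when $n=1$ and to Alinhac and M\'etivier \cite{AM} in general. The study of multiple characteristics began with the work of Spagnolo \cite{S1} on semilinear second order equations. Cicognani and Zanghirati \cite{CZ} treated nonlinear equations with constant multiplicities. Results in the direction of (Q2) have been obtained for particular operators, each time by an energy estimate adapted to the operator \cite{S1,S2}. The recent work of Laurent and Loyola \cite{LL} concerns a different phenomenon, the global propagation of analyticity from an observation region. In the linear theory, Garetto, J\"ah and Ruzhansky \cite{GJR} proved well-posedness in anisotropic Sobolev spaces for systems with upper triangular principal part; see \cite{RS} for a recent continuation.

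\smallskip
We write $\gamma^s(\Gamma)$ for the functions whose $x$-derivatives are continuous on $\Gamma$ and satisfy $|\partial_x^\alpha g|\le C^{|\alpha|+1}\alpha!^s$ on each compact subset. Thus $\gamma^1(\Gamma)$ consists of the functions which are analytic in $x$, locally uniformly in $t$. Our first result answers (Q1), for fully nonlinear systems of any order.

\begin{thm}\label{thm:main}
Let $u$ solve \eqref{eq:CP}, with data which are real analytic on $\{|x|<R_*\}$. Let $m\ge2$ be an integer for which one of the following holds:
\begin{itemize}
\item[(H1)] the roots $\lambda_j(t,x,\xi)$ have multiplicity at most $m$ for $\xi\ne0$;
\item[(H2)] $r=1$, and the component $F_i$ depends neither on $\partial_xu_j$ for $j<i$, nor on $u_j$ for $j\le i-m$.
\end{itemize}
If $\partial_t^ju\in\gamma^s(\Gamma)$ for $j<r$, where
\begin{equation}\label{eq:s}
1<s<2\qquad\text{and}\qquad s\le\frac m{m-1},
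\end{equation}
then $\partial_t^ju\in\gamma^1(\Gamma)$ for $j\le r$. If $F$ is also analytic in $t$, then $u$ is analytic in $(t,x)$.
\end{thm}

Condition \eqref{eq:s} covers the whole conjectured range. For $m\ge3$ it also contains the endpoint. Under (H2) the principal part is upper triangular and the multiplicities are unrestricted: what counts is how far below the diagonal the lower order terms reach.

Under (H2) we use the main idea of \cite{GJR}. In a triangular system the components can be given graded weights, so that the entries above the diagonal become harmless, while an entry $k$ steps below it has to pay for $k$ weights. In \cite{GJR} one step of the grading is one derivative. Here it is $1/\rho$, where $\rho$ is the width of a thin complex strip. A general system becomes triangular after we freeze its coefficients and factorise $p$. The Lipschitz continuity of the roots then shows that the freezing errors have a similarly graded size. In this way we solve linear problems in the strip at a cost of about $\exp(CT\rho^{1-m})$. On the other hand, a solution of class $\gamma^s$ yields a holomorphic approximate solution in the same strip, with error $\exp(-b\rho^{-1/(s-1)})$. Under \eqref{eq:s} the error is small enough for Newton's method to converge.

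Several ingredients are classical. Estimates for products of the linear factors of $p$ go back to Peyser \cite{P} and underlie \cite{B2,DS}, and the reduction by the adjugate matrix is standard. Our Neumann series is of Ovsyannikov's type \cite{O}. Newton's method combined with analytic approximation is due to Moser \cite{M}.

\smallskip
For (Q2) we need to fix the meaning of well-posedness, which is left informal in \cite{S2}. Let $X$ be $\gamma^s(\Gamma)$, with any $s>1$, or the class $C^\infty_x(\Gamma)$ of functions all of whose $x$-derivatives are continuous. We use, respectively, the norms
\[
\|g\|_q=\sup_{t,x}\sum_\alpha\Big(\frac{q^{|\alpha|}}{\alpha!}\Big)^s|\partial_x^\alpha g|\quad(q>0),\qquad
\|g\|_q=\sup_{t,x}\sum_{|\alpha|\le q}\frac{|\partial_x^\alpha g|}{\alpha!}\quad(q=1,2,\dots).
\]
We call $\cL$ {\em strongly well-posed in $X$} if the following holds for complex-valued matrices $B,B_0$ and vectors $g$ of class $X$ with compact support in $\Gamma$.
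\begin{itemize}
\item[(W1)] The problem $\cL v+Bv=g$, $v|_{t=0}=0$, has a solution $v\in C^1(\Gamma)$. It is the only $C^1$ solution in each cone $\{0\le t\le T,\ |x|<R-c't\}$ with $T<T_*$, $R<R_*$ and $c'>c$.
\item[(W2)] Let $B_0$ and a compact set $K'\subset\Gamma$ be given. For all small $q$ if $X=\gamma^s$, and for some $q$ if $X=C_x^\infty$, there is $C_q$ such that $\sup_{K'}|v|\le C_q\|g\|_q$ whenever $B-B_0$ and $g$ are supported in $K'$ and $\|B-B_0\|_q\le1/C_q$.
\end{itemize}
Condition (W2) expresses the continuous dependence of $v$ on $(B,g)$. It allows any loss of regularity, and no energy estimate or tame estimate is assumed.

\begin{thm}\label{thm:abstract}
Let $X=C_x^\infty(\Gamma)$ or $X=\gamma^s(\Gamma)$, $s>1$, and let $\cL$ be strongly well-posed in $X$. If $u\in X$ solves \eqref{eq:semi} and $u(0,\cdot)$ is real analytic on $\{|x|<R_*\}$, then $u\in\gamma^1(\Gamma)$.
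\end{thm}

Section \ref{SEC:gev} contains the proof of Theorem \ref{thm:main}, with the triangular case treated before the general one, and some examples. Theorem \ref{thm:abstract} is proved in Section \ref{SEC:abs}. We do not treat the endpoint $m=s=2$ in Theorem \ref{thm:main}, and we do not know whether (W2) follows from (W1).

\section{Propagation of analyticity in Gevrey classes}\label{SEC:gev}

Most of this section deals with linear problems in thin complex domains. We first solve them on one short time interval, then on a cone, and finally pass to the nonlinear problem.

\subsection{Auxiliary remarks}\label{sec:aux}

We write $z=x+\ii y$; the variable $t$ is always real. A function of $(t,z)$ is called {\em holomorphic} if it is continuous, and holomorphic in $z$. For solutions we require the same of the $t$-derivatives up to order $r$.

Two holomorphic solutions of a system of the form \eqref{eq:CP} on $[t_0,t_1]\times U$, where $U\subset\CC^n$ is open and connected, coincide if their Cauchy data do. Indeed, if they agree up to some time, they agree a little longer, by the uniqueness part of the Cauchy--Kovalevskaya theorem for equations continuous in $t$ \cite{N,O} and by analytic continuation in $z$. We refer to this as {\em holomorphic uniqueness}.

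\begin{lem}\label{lem:two}
Let $x\in\R^n$, and let $g$ be holomorphic in the ball $|z-x|<2d$. Suppose that $|g|\le M_1$ in the ball and $|g|\le M_0\le M_1$ at its real points. Then
\[
|g(x+\ii y)|\le M_0\,(M_1/M_0)^{2|y|/(3d)},\qquad |y|\le d.
\]
\end{lem}

\begin{proof}
Apply the two constants theorem to $w\mapsto g(x+wy/|y|)$ in the upper half-disc of radius $2d$. The harmonic measure of the arc at $\ii|y|$ is $\frac4\pi\arctan\frac{|y|}{2d}\le\frac{2|y|}{3d}$.
\end{proof}

We fix a compact cone
\[
K=\{0\le t\le T,\ |x|\le R-c't\},\qquad T<T_*,\quad c'T<R<R_*,\quad c'>c.
\]
Every point of $\Gamma$ has a neighbourhood in $\Gamma$ of this form. Let $C_0$ be a fixed constant and $\rho>0$ a small parameter. Consider an operator
\[
L=\partial_t^r-\sum_{|\beta|\le r,\ \beta_0<r}\widetilde A_\beta(t,z)\partial^\beta
\]
with holomorphic coefficients, on a set of points with $(t,x)\in K$. We call it {\em admissible} if $|\widetilde A_\beta|\le C_0$ for all $\beta$, and if for $|\beta|=r$
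\begin{equation}\label{eq:adm}
\Big|\widetilde A_\beta(t,x+\ii y)-\sum_{|\alpha|<m}\partial_x^\alpha A_\beta(t,x)\frac{(\ii y)^\alpha}{\alpha!}\Big|\le C_0|y|^m+\rho^{m+1}.
\end{equation}
Under (H2) we also require that the first order coefficients be upper triangular, and that the entries $(i,j)$ of the zero order coefficient vanish for $j\le i-m$. An admissible operator need not be hyperbolic.

The local problem involves a constant $\eps\in(0,1/4)$, a number $\varrho>0$, times $0\le t_0<t_1\le T$ and a point $z_0=x_0+\ii y_0$, subject to
\begin{equation}\label{eq:local}
\rho^{m+1}\le\varrho^m,\qquad h:=t_1-t_0\le\eps\varrho,\qquad \sqrt{t_1}-\sqrt{t_0}\le\varrho,\qquad |y_0|\le\varrho.
\end{equation}
For $0<\theta\le2$ we set
\[
G_\theta=\Big\{t_0\le t\le t_1,\ \ |x-x_0|<c(t_1-t)+\theta\,\frac{c'-c}2\,h,\ \ |y-y_0|<\theta\,\frac{\varrho h}\eps\Big\}.
\]

\begin{proposition}[Local step]\label{prop:step}
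Assume {\rm(H1)} or {\rm(H2)}. There are $\eps$ and $C$ such that the following holds whenever $\varrho$ is small and \eqref{eq:local} is satisfied. Let $L$ be admissible on $G_2$. Let $g$ on $G_2$, and Cauchy data on $G_2\cap\{t=t_0\}$, be holomorphic and bounded by $1$. Then the Cauchy problem for $Lv=g$ has a holomorphic solution on $G_{1/4}$, and there
\[
|Jv|\le h^{-C}\exp(h\varrho^{1-m}/\eps).
\]
\end{proposition}

We begin with the part of the proof which is common to both cases. We take $\varrho/\eps\le(c'-c)/2$. For $\theta'<\theta$ and fixed $t$, the set $G_\theta$ then contains the complex ball of radius $1/\kappa$ about each point of $G_{\theta'}$, where
\[
\kappa=\frac{\eps}{(\theta-\theta')\varrho h}.
\]
On $G_2$ we have $|z-x_0|\le C\varrho$, with $C$ independent of $\eps$. Let $[g]_\theta(t)$ be the supremum over $y$ of the $L^2$ norm of $g(t,\cdot+\ii y)$ on the corresponding section of $G_\theta$. Cauchy's formula and Minkowski's inequality give
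\begin{equation}\label{eq:cauchy}
[\partial_x^\alpha g]_{\theta'}\le C_\alpha\kappa^{|\alpha|}[g]_\theta.
\end{equation}
Since $\varrho h/\eps\ge h^2$, after a fixed decrease of $\theta$ we can differentiate a bounded number of times in $x$, and pass between $L^2$ and supremum norms, at the cost of a factor $h^{-C}$. In particular, by subtracting the Taylor polynomial in $t$ given by the data, we may assume that the data vanish and that $g$ is given on $G_1$. We write $\cI g(t)=\int_{t_0}^tg(t')\,dt'$.

\begin{lem}\label{lem:neumann}
Let $Q$ be a linear operator on the holomorphic functions on each $G_\theta$, compatible with restriction. Suppose that for $0<\theta'<\theta\le1$
\begin{equation}\label{eq:Q}
[Qg]_{\theta'}\le C_1(\varrho\kappa+\varrho^{1-m})\sum_{k\ge0}(\varrho\kappa)^k\,\cI^{k+1}[g]_\theta,
\end{equation}
and that $8eC_1\eps\le1$. Then $\tilde g=\sum_{j\ge0}(-Q)^jg$ converges on $G_{1/2}$, solves $\tilde g+Q\tilde g=g$, and satisfies
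\[
\sup_t\,[\tilde g]_{1/2}\le2\exp(h\varrho^{1-m}/\eps)\sup_t\,[g]_1.
\]
\end{lem}

\begin{proof}
To estimate $Q^j$, go from $\theta=1$ to $\theta=1/2$ in $j$ equal steps, so that $\varrho\kappa=2j\eps/h$. Put $\Lambda=j/h+\varrho^{1-m}/\eps$. For the supremum norm with weight $e^{-\Lambda(t-t_0)}$, the operator $\cI$ has norm at most $1/\Lambda$. As $\varrho\kappa+\varrho^{1-m}\le2\eps\Lambda$, each step contributes a factor at most $4C_1\eps$. Removing the weight costs $e^{\Lambda h}=e^j\exp(h\varrho^{1-m}/\eps)$. Since $4eC_1\eps\le1/2$, we can sum over $j$.
\end{proof}

It remains to construct an approximate inverse of $L$ whose error satisfies \eqref{eq:Q} with $C_1$ independent of $\eps$. The constant $\eps$ is then fixed by Lemma \ref{lem:neumann}.

\subsection{The upper triangular case}

Under (H2) the weights of \cite{GJR} can be used directly, with $\varrho^{-1}$ in the place of a derivative. Let
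\[
W=\diag(1,\varrho^{-1},\dots,\varrho^{1-N}).
\]
Conjugation by $W$ multiplies the entry $(i,j)$ of a matrix by $\varrho^{j-i}$. The entries above the diagonal gain at least a factor $\varrho$, and the nonzero entries below it lose at most $\varrho^{1-m}$. Hence, on $G_2$,
\[
WLW^{-1}=\diag(\partial_t-a_i\cdot\partial_x)+\sum_{l=1}^nO(\varrho)\,\partial_{x_l}+O(\varrho^{1-m}).
\]
Here the $a_i\cdot\xi$ are the characteristic roots at $(t_0,x_0)$, so $a_i\in\R^n$ and $|a_i|\le c$. The diagonal part is inverted by
\[
(\cE g)_i(t,z)=\int_{t_0}^tg_i\big(t',z+(t-t')a_i\big)\,dt',\qquad [\cE g]_\theta\le C\,\cI[g]_\theta.
\]
By \eqref{eq:cauchy}, the operator $Q=WLW^{-1}\cE-\Id$ satisfies \eqref{eq:Q}, with only the term $k=0$. The function $v=W^{-1}\cE\sum_j(-Q)^jWg$ is the required solution, because $|W|\,|W^{-1}|\le h^{-N}$. This proves Proposition \ref{prop:step} under (H2).

\subsection{The general case}

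Under (H1) the symbol need not have a smooth triangular form. We will only need one for the frozen operator, together with the following result.

\begin{known}[Bronshtein \cite{B1}; see also \cite{W}]\label{thm:B}
If a monic polynomial has $C^\infty$ coefficients on an open subset of $\R^d$ and only real roots, then its roots, arranged in increasing order, are locally Lipschitz.
\end{known}

We apply this to $p(\vartheta^2,x;\tau,\xi)$, which is hyperbolic on both sides of $\vartheta=0$. On a compact neighbourhood of $K$ in $\Gamma$ we obtain
\begin{equation}\label{eq:lip}
|\lambda_j(t,x,\xi)-\lambda_j(t',x',\xi)|\le C\big(|\sqrt t-\sqrt{t'}|+|x-x'|\big)|\xi|.
\end{equation}
By (H1) and compactness we also have there
\begin{equation}\label{eq:gap}
\lambda_{j+m}-\lambda_j\ge|\xi|/C,\qquad 1\le j\le\nu-m.
\end{equation}

Let $p_0=p(t_0,x_0;\cdot)$, with roots $\lambda^0_j(\xi)$. From now on $\cE g$ denotes the solution $w$ of $p_0(\partial)w=g$ with zero Cauchy data at $t_0$. A hat denotes the Fourier transform in $x$.

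\begin{lem}\label{lem:graded}
Let $g\in C([t_0,t_1],C_0^\infty(\R^n))$ and $w=\cE g$. If $x_1\in\R^n$ and $|x_1-x_0|\le\varrho$, then
\begin{equation}\label{eq:ga}
\big|p(t,x_1;\partial_t,\ii\xi)\widehat w-\widehat g\,\big|\le C\sum_{k=1}^\nu(\varrho|\xi|)^k\,\cI^k|\widehat g|.
\end{equation}
Moreover, for $|\beta|\le\nu-1$,
\begin{equation}\label{eq:gb}
|\widehat{\partial^\beta w}|\le C\sum_{k=1}^m|\xi|^{k-1}\,\cI^k|\widehat g|.
\end{equation}
\end{lem}

\begin{proof}
For $S\subset\{1,\dots,\nu\}$ put $w_S=\prod_{j\notin S}(\partial_t-\ii\lambda_j^0)\widehat w$. Then $w_\emptyset=\widehat g$, and the other $w_S$ solve the triangular system
\begin{equation}\label{eq:tri}
(\partial_t-\ii\lambda^0_j)w_S=w_{S\setminus\{j\}},\qquad w_S|_{t=t_0}=0,\qquad j\in S.
\end{equation}
The roots are real, so $|w_S|\le\cI^{|S|}|\widehat g|$. Expanding the product of the linear factors of $p$, we find
\[
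p(t,x_1;\partial_t,\ii\xi)\widehat w=\sum_S\Big(\prod_{j\in S}\ii\big(\lambda_j^0(\xi)-\lambda_j(t,x_1,\xi)\big)\Big)w_S.
\]
By \eqref{eq:local} and \eqref{eq:lip}, the coefficient of $w_S$ is $O((\varrho|\xi|)^{|S|})$. This gives \eqref{eq:ga}.

Now let $|\beta|=\nu-1$ and $\xi\neq0$. Expanding $\tau^{\beta_0}$ in the basis $\prod_{j\le k}(\tau-\ii\lambda_j^0)$, $0\le k<\nu$, we get
\[
\widehat{\partial^\beta w}=\sum_{S\ne\emptyset}c_Sw_S,\qquad |c_S|\le C|\xi|^{|S|-1}.
\]
If $|S|>m$, then by \eqref{eq:gap} there are $j,l\in S$ with $\lambda_l^0-\lambda_j^0\ge|\xi|/C$, and by \eqref{eq:tri}
\[
w_S=\frac{w_{S\setminus\{j\}}-w_{S\setminus\{l\}}}{\ii(\lambda^0_l-\lambda^0_j)}.
\]
This substitution preserves the form of the bound on the coefficients. We repeat it until only sets with $|S|\le m$ remain, and obtain \eqref{eq:gb}. The case $|\beta|<\nu-1$ follows by integration in $t$, since $\cI^{k+1}|\widehat g|\le h\,\cI^k|\widehat g|$ for $k\ge1$.
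\end{proof}

Estimate \eqref{eq:ga} resembles the order condition of \cite{GJR}: the error which reaches $k$ steps down the system \eqref{eq:tri} carries the factor $\varrho^k$.

\begin{proof}[Proof of Proposition \ref{prop:step} under {\rm(H1)}]
Let $\widetilde p(t,z;\tau,\xi)$ and $M(t,z;\tau,\xi)$ be the Taylor polynomials in $x$, of degree $m-1$ and centred at $x_0$, of $p$ and of the adjugate matrix of $\sigma$. They are smooth in $t$. By \eqref{eq:adm}, on $G_2$ the leading coefficients of $L$ differ by $O(\varrho^m)$ from the corresponding Taylor polynomials of the $A_\beta$. Therefore
\begin{equation}\label{eq:LM}
L\,M(t,z;\partial)=\widetilde p(t,z;\partial)\Id+\sum_{|\beta|=\nu,\ \beta_0<\nu}O(\varrho^m)\,\partial^\beta+\sum_{|\beta|<\nu}O(1)\,\partial^\beta,
\end{equation}
where all the coefficients are holomorphic on $G_2$.

Fix points $e_i$ of the unit ball of $\R^n$ which are unisolvent for polynomials of degree less than $m$, and put $x_i=x_0+\varrho e_i$. Lagrange interpolation gives
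\[
\widetilde p(t,z;\cdot)=\sum_i l_i(z)\,\widetilde p(t,x_i;\cdot),\qquad \sum_i l_i=1,\qquad l_i=O(1)\ \text{ on }G_2.
\]
The coefficients of $\widetilde p(t,x_i;\cdot)-p(t,x_i;\cdot)$ are $O(\varrho^m)$. So in \eqref{eq:LM} we may replace $\widetilde p(t,z;\partial)$ by
\begin{equation}\label{eq:interp}
p_0(\partial)+\sum_il_i(z)\big(p(t,x_i;\partial)-p_0(\partial)\big).
\end{equation}

By \eqref{eq:hyp}, the forward fundamental solution of $p_0(\partial)$ is supported in $\{|x|\le ct\}$; see \cite[Section 12.5]{H}. Hence $\cE$, applied for each fixed $y$, acts on functions on $G_\theta$. It commutes with $\partial_x$ and $\partial_y$, so it preserves holomorphy. Put $Q=LM\cE-\Id$.

To estimate $Qg$ on $G_{\theta'}$ we may multiply $g$ by a cut-off $\chi(t,x)$. We take it equal to $1$ on the real projection of $G_{\theta'}$, supported in that of $G_{(\theta+\theta')/2}$, and with $|\partial_x^\alpha\chi|\le C_\alpha\kappa^{|\alpha|}$. By \eqref{eq:cauchy},
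\[
\|\partial_x^\alpha(\chi g)(t,\cdot+\ii y)\|_{L^2(\R^n)}\le C_\alpha\kappa^{|\alpha|}[g]_\theta(t),\qquad |y-y_0|<\theta'\varrho h/\eps.
\]
We apply \eqref{eq:ga} to the sum in \eqref{eq:interp}, and \eqref{eq:gb} to the two sums in \eqref{eq:LM}. Plancherel's theorem yields
\[
[Qg]_{\theta'}\le C\sum_{k=1}^\nu(\varrho\kappa)^k\cI^k[g]_\theta+C\sum_{k=1}^m\big(\varrho^m\kappa^k+\kappa^{k-1}\big)\cI^k[g]_\theta.
\]
For $k\le m$ we have $\varrho^m\kappa^k\le(\varrho\kappa)^k$ and $\kappa^{k-1}\le\varrho^{1-m}(\varrho\kappa)^{k-1}$. Thus \eqref{eq:Q} holds with $C_1$ independent of $\eps$.

With $\tilde g$ as in Lemma \ref{lem:neumann}, the function $v=M\cE\tilde g$ solves $Lv=g$. Its Cauchy data vanish, because $M$ has order $\nu-r$. Since $Jv$ contains at most $\nu-1$ time derivatives of $\cE\tilde g$, the required bound follows from \eqref{eq:gb} and \eqref{eq:cauchy}.
\end{proof}

\subsection{Solvability in thin complex cones}

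With $\eps$ now fixed, we set
\[
\Omega_\delta=\big\{(t,z):\ 0\le t\le T,\ |x|<R-c'(t+\delta),\ |y|<\rho\,e^{-2(t+\delta)/\eps}\big\},
\]
and denote by $\Omega_\delta(t)$ the section at time $t$.

\begin{proposition}\label{prop:lin}
There are $C,C_2$ such that the following holds for small $\rho$, $0\le\delta\le1$ and $0<\ell\le\rho/C$. If $L$ is admissible and $g$ is bounded and holomorphic on $\Omega_\delta$, then $Lv=g$ has a holomorphic solution on $\Omega_{\delta+2\ell}$ with zero Cauchy data, and
\[
\sup_{\Omega_{\delta+2\ell}}|Jv|\le\exp\Big(\frac C\ell\log\frac1\ell+C_2T\rho^{1-m}\Big)\sup_{\Omega_\delta}|g|.
\]
\end{proposition}

\begin{proof}
Let $k_0=\lceil2(T+1)/\ell\rceil$ and $t_k=T(k/k_0)^2$. Then
\[
T/k_0^2\le h_k:=t_{k+1}-t_k\le\ell,\qquad \sqrt{t_{k+1}}-\sqrt{t_k}\le\ell.
\]
Suppose that the Cauchy data at time $t_k$ are known on $\Omega_{\delta+\ell}(t_k)$. For each $z_0\in\Omega_{\delta+\ell}(t_{k+1})$ we apply Proposition \ref{prop:step} on $[t_k,t_{k+1}]$, with $\varrho=\rho\,e^{-2(t_{k+1}+\delta+\ell)/\eps}$. The ratio $\rho/\varrho$ is bounded, so \eqref{eq:local} holds. On $G_2$ we have $|x-x_0|<c'h_k$ and $|y|<\varrho(1+2h_k/\eps)\le\varrho\,e^{2h_k/\eps}$. Hence
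\[
G_2\subset[t_k,t_{k+1}]\times\Omega_{\delta+\ell}(t_k)\subset\Omega_\delta.
\]
By holomorphic uniqueness the local solutions fit together on $[t_k,t_{k+1}]\times\Omega_{\delta+\ell}(t_{k+1})$. These sets cover $\Omega_{\delta+2\ell}$. Multiplying the constants of the $k_0$ steps gives the estimate.
\end{proof}

\begin{proposition}\label{prop:newton}
Let $\phi$ and $J\phi$ be holomorphic on $\Omega_0$, and let $0<\eta\le1$. Suppose that for $|w|\le\eta$ the function $F$ is defined at $(t,z,J\phi+w)$, that $|\partial_w^2F|\le C_0$ there, and that the matrices $\partial_{w_\beta}F(t,z,J\phi+w)$ satisfy the admissibility conditions. Put
\[
\cM=\exp\Big(\frac C\rho\log\frac1\rho+2C_2T\rho^{1-m}\Big),
\]
with $C$ large and $\rho$ small. If $g$ is holomorphic on $\Omega_0$ and $\cM\sup|g|\le\eta$, then
\[
\partial_t^rv=F(t,z,J\phi+Jv)-F(t,z,J\phi)+g
\]
has a holomorphic solution on $\Omega_\rho$ with zero Cauchy data, and $|Jv|\le\cM\sup|g|$.
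\end{proposition}

\begin{proof}
We use Newton's method, starting from $v=0$. At step $j\ge0$ we solve the linearised equation by Proposition \ref{prop:lin} with $\ell_j=\rho/(C(j+1)^2)$, so that $\sum_j2\ell_j\le\rho$. The corresponding constant $M_j$ satisfies
\[
\log M_j\le C(j+1)^3\rho^{-1}\log(1/\rho)+C_2T\rho^{1-m}.
\]
Let $d_j$ be the supremum of $|Jv_j|$, where $v_j$ is the $j$th correction. Then $d_0\le M_0\sup|g|$. As long as $d_0+\dots+d_j\le\eta$, the next step is defined and $d_{j+1}\le CM_{j+1}d_j^2$. We may assume that $\sum_{j\ge0}2^{-j}\log(CM_j)\le\log(\cM/2)$. By induction,
\[
d_j\le\big(\tfrac12\cM\sup|g|\big)^{2^j},\qquad \sum_jd_j\le\cM\sup|g|\le\eta.
\]
The sum of the corrections is the required solution.
\end{proof}

\begin{remark}\label{rem:unif}
The constants $\eps$ and $C_2$ depend only on $C_0$, on $K$, and on $\sigma$ near $K$. They also serve for the cones $K\cap\{t_*\le t\le t_*+T'\}$, with $t_*$ as initial time, $T'$ in place of $T$, and a possibly smaller $R$. Indeed, $|\sqrt t-\sqrt{t'}|\le|\sqrt{t-t_*}-\sqrt{t'-t_*}|$.

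Furthermore, $W$, $M$ and $\cE$ do not depend on the admissible operator, and all our series converge uniformly. Hence the solutions in Propositions \ref{prop:lin} and \ref{prop:newton} depend holomorphically on a parameter whenever the coefficients, $\phi$ and $g$ do.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

Put $a=1/(s-1)$. By \eqref{eq:s} we have $a>1$ and $a\ge m-1$. The equation gives $\partial_t^ru\in\gamma^s(\Gamma)$. Let $\chi$ be a cut-off of Gevrey order $s$, with compact support in $\Gamma$ and equal to $1$ near $K$. Set
\[
P=\sum_{j<r}\frac{t^j}{j!}u_j^0,\qquad U=\chi\,(u-P).
\]
For some $b>0$ we have $|\partial_t^j\widehat U(t,\xi)|\le Ce^{-3b|\xi|^{1/s}}$, $j\le r$. Define $\mu$ by $2\rho\mu=b\mu^{1/s}$, so that $\mu^{1/s}=(b/2\rho)^a$, and put
\[
\phi(t,z)=P(t,z)+(2\pi)^{-n}\int_{|\xi|\le\mu}e^{\ii z\cdot\xi}\,\widehat U(t,\xi)\,d\xi.
\]
For small $\rho$ this function is holomorphic for $(t,x)$ near $K$ and $|y|\le2\rho$. It has the same Cauchy data as $u$.

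In the integral we have $|y\cdot\xi|\le b|\xi|^{1/s}$. Hence each derivative $\partial_t^j\partial_z^\alpha\phi$, $j\le r$, stays bounded on this set as $\rho\to0$. At real points it differs from the corresponding derivative of $u$ by $O(e^{-b\mu^{1/s}})$. By Taylor's formula, $\phi$ satisfies the assumptions of Proposition \ref{prop:newton} with $\eta=\rho^{m+2}$. The constant $C_0$ depends only on $F$ and on the Gevrey bounds of $u$. The radius of analyticity of the data only affects how small $\rho$ has to be.

The residual $g=F(t,z,J\phi)-\partial_t^r\phi$ is bounded for $|y|\le2\rho$, and it is $O(e^{-b\mu^{1/s}})$ at real points. Lemma \ref{lem:two}, with $d=\rho$, gives for small $\rho$
\[
\sup_{\Omega_0}|g|\le\exp(-b'\rho^{-a}),\qquad b'=\frac b4\Big(\frac b2\Big)^a.
\]

Suppose first that $4C_2T\le b'$. Since $a>1$ and $a\ge m-1$, for all small $\rho$ we have
\[
\cM\sup|g|\le\exp(-b'\rho^{-a}/4)\le\eta.
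\]
Proposition \ref{prop:newton} provides a holomorphic solution $u_\rho=\phi+v$ of \eqref{eq:CP} on $\Omega_\rho$. By holomorphic uniqueness, its value at a real point does not depend on $\rho$. As $\rho\to0$, this value tends to that of $u$. Therefore $u=u_\rho$ at the real points of $\Omega_\rho$. It follows that $u,\dots,\partial_t^ru$ are of class $\gamma^1$ on $\{0\le t\le T,\ |x|<R-c't\}$.

For general $T$ we divide $[0,T]$ into intervals of length at most $b'/(4C_2)$. We apply the argument to each of them in turn, decreasing $R$ by an arbitrarily small amount each time. The constants $b'$ and $C_0$ can be chosen independently of the initial time, because they come from the Gevrey bounds of $u$ on a fixed compact set. By Remark \ref{rem:unif} the same is true of $C_2$. Since $K$ is arbitrary, the first assertion follows.

If $F$ is analytic in $t$, the second assertion follows from the Cauchy--Kovalevskaya theorem and holomorphic uniqueness. \qed

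\subsection{Examples}

\begin{itemize}
\item[(i)] Consider $\partial_t^2u=\sum a_{ij}(t,x,u,\nabla u)\partial_{x_i}\partial_{x_j}u+f(t,x,u,\nabla u)$, with analytic $a_{ij}$ and $f$. Analyticity propagates for every solution of class $\gamma^s$, $s<2$, along which $(a_{ij})$ is real and positive semidefinite. Nothing is required of the sign at nearby states.

\item[(ii)] The Monge--Amp\`ere equation $u_{tt}u_{xx}-u_{tx}^2=-k(t,x)$, with $k\ge0$ analytic, has the roots $(u_{tx}\pm\sqrt k)\xi/u_{xx}$. Theorem \ref{thm:main} applies to its real solutions of class $\gamma^s$, $s<2$, with $u_{xx}\ne0$, whatever the zero set of $k$.

\item[(iii)] Let the matrices $A_l$ in \eqref{eq:semi} be upper triangular with real diagonal, and let $f_i$ depend only on $t$, $x$ and the $u_j$ with $j\ge i-1$. Then (H2) holds with $m=2$. Analyticity propagates for all $s<2$, even in the presence of a Jordan block of size $N$, for which (H1) would only allow $s\le N/(N-1)$.
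\end{itemize}

\section{Propagation of analyticity in classes of well-posedness}\label{SEC:abs}

We now prove Theorem \ref{thm:abstract}. The approximation error may no longer compensate for the constant $\cM$, so we introduce a complex parameter $\zeta$, with $\zeta=1$ corresponding to the original problem. For small $\zeta$, Section \ref{SEC:gev} gives a solution in a complex domain. Well-posedness controls its Taylor coefficients in $\zeta$ on the real domain. The two bounds are combined as in the theorems of Hartogs and Bernstein on separate analyticity. The loss of regularity is overcome by doubling the order in $\zeta$ at each step, as in Bruno's treatment of small divisors \cite{Br}.

\subsection{Auxiliary remarks}

Put $\omega(\tau)=\tau^{1/s}$ if $X=\gamma^s$, and $\omega(\tau)=\log(1+\tau)$ if $X=C_x^\infty$. The function $\omega$ is concave, and for some $\vartheta<1$
\begin{equation}\label{eq:omega}
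\omega(A\tau)\le CA^{\vartheta}\omega(\tau),\qquad A,\tau\ge1.
\end{equation}
The norms $\|\cdot\|_q$ are submultiplicative, and
\begin{equation}\label{eq:exp}
|\partial_x^\alpha g|\le\Xi^{|\alpha|}\ \text{ for all }\alpha\quad\Longrightarrow\quad\|g\|_q\le e^{Cq\omega(\Xi)},
\end{equation}
with $C$ independent of $q$. We fix $s'>1$, taking $s'<s$ in the Gevrey case.

\begin{lem}\label{lem:bern}
Let $0<d\le1\le\Xi$, and let $\psi$ satisfy $|\partial_x^\alpha\psi|\le(C/d)^{|\alpha|}\alpha!^{s'}$. Suppose that $g(t,\cdot)$ is holomorphic within distance $d$ of $\supp\psi(t,\cdot)$, and that $|g|\le e^{\Xi|y|}$ there. Then
\[
\log\|\psi g\|_q\le Cq\,\omega(\Xi)+C_qd^{-C}.
\]
\end{lem}

\begin{proof}
Cauchy's inequality on the polydisc of radius $n^{-1/2}\min(d,|\alpha|/\Xi)$ gives $|\partial_x^\alpha g|\le(C\Xi)^{|\alpha|}+\alpha!\,(C/d)^{|\alpha|}$ on $\supp\psi$. The first term is covered by \eqref{eq:exp}. The second term and the factor $\psi$ each contribute at most $\exp(C_qd^{-C})$ to the norm.
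\end{proof}

By subtracting the analytic function $u(0,\cdot)$ from $u$ and changing $f$ accordingly, we may assume that $u(0,\cdot)=0$. We omit the variables $(t,x)$ in $f$ and write $f'=\partial_uf$. Condition (H1) holds with $m=\max(N,2)$, so Propositions \ref{prop:lin} and \ref{prop:newton} are available.

Fix $K$ as before. Choose smooth cut-offs $\chi,\chi'\in X$ with compact support in $\Gamma$, such that $\partial_t\chi\in X$, $\chi'=1$ near $K$, and $\chi=1$ near $\supp\chi'$. The function $U=\chi u$ satisfies
\begin{equation}\label{eq:decay}
|\widehat U|+|\partial_t\widehat U|\le C_He^{-H\omega(|\xi|)}
\end{equation}
for some $H>0$ in the Gevrey case, and for every $H$ in the smooth case. We use (W2) with $B_0=-\chi'f'(u)$ and $K'=\supp\chi'$. In both cases the ratio $H/q$ can be made as large as we wish: we decrease $q$ in the first, and increase $H$ in the second.

Since $f$ is holomorphic, $\|\chi'\partial_u^\alpha f(u)\|_q\le C_q^{|\alpha|+1}\alpha!$, provided $q$ is small in the Gevrey case. Hence $w\mapsto\chi'f(u+w)$ and $w\mapsto\chi'f'(u+w)$ are holomorphic near $w=0$ for the norm $\|\cdot\|_q$.

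\subsection{The iteration procedure}

We choose, in this order, a large ratio $H/q$, a large number $\mu_0$, a small $\rho$ and a large integer $\mu>\mu_0$. Constants denoted by $C$ depend on none of these. Constants denoted by $C'$ may depend on all of them except $\mu$. We put
\[
E=H\omega(\mu),
\]
so that $E\to\infty$ and $E/\mu\to0$ as $\mu\to\infty$.

\medskip
\noindent{\bf Step 1. A family of approximate solutions.}
Let $e(\xi)=0$ for $|\xi|\le\mu_0$, and $e(\xi)=\lceil|\xi|\rceil$ otherwise. Define
\[
\phi_\zeta=(2\pi)^{-n}\int_{|\xi|\le\mu}\zeta^{e(\xi)}e^{\ii z\cdot\xi}\,\widehat U(t,\xi)\,d\xi,\qquad
\Psi(\zeta)=f(\phi_\zeta)-\cL\phi_\zeta=\sum_{j\ge0}\zeta^j\Psi_j.
\]
Let $|\zeta|\le e^{E/(2\mu)}$. By concavity of $\omega$, we have $|\zeta|^{e(\xi)}\le C_He^{H\omega(|\xi|)/2}$ for $|\xi|\le\mu$. By \eqref{eq:exp} and \eqref{eq:decay}, $\|\phi_\zeta-U\|_q\to0$ as $\mu_0\to\infty$, uniformly in $\mu$ and $\zeta$. The first derivatives of $\phi_\zeta$ are bounded in the same norm. We take $\mu_0$ so large that the two holomorphic maps above are defined near $\phi_\zeta-U$, and that (W2) applies to
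\[
B=-\chi'f'(\phi_\zeta+V)\qquad\text{whenever }\ \|V\|_q\le1/C'.
\]

The function $\phi_1-U$ and its first derivatives have norm at most $C'e^{-E/2}$, and $u$ is an exact solution. Together with Cauchy's inequality in $\zeta$, this gives
\[
\|\chi'\Psi(1)\|_q\le C'e^{-E/2},\qquad \|\chi'\Psi_j\|_q\le C'e^{-jE/(2\mu)}.
\]
The residual $\Psi(\zeta)$ need not be small for $\zeta\ne1$. We therefore replace it by
\[
g_\zeta=\zeta^\mu\sum_{j<\mu}\Psi_j+\sum_{j\ge\mu}\zeta^j\Psi_j
=\zeta^\mu\Psi(1)+\sum_{j\ge\mu}(\zeta^j-\zeta^\mu)\Psi_j.
\]
Then $g_1=\Psi(1)$, and the second expression shows that
\begin{equation}\label{eq:gsmall}
\|\chi'g_\zeta\|_q\le C'\mu\,e^{-E/4}\le e^{-E/5},\qquad |\zeta|\le e^{E/(4\mu)}.
\end{equation}
We will solve
\begin{equation}\label{eq:v}
\cL v=f(\phi_\zeta+v)-f(\phi_\zeta)+g_\zeta,\qquad v|_{t=0}=0.
\end{equation}
For $\zeta=1$ this says that $\phi_1+v$ solves \eqref{eq:semi}, with the same data as $u$.

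\medskip
\noindent{\bf Step 2. The solution for small $\zeta$.}
For $|\zeta|\le e^{-\rho}$ and $|y|\le\rho\le1/\mu_0$ we have
\[
|\phi_\zeta(t,x+\ii y)-U(t,x)|\le C\mu_0\rho+C\int_{|\xi|>\mu_0}|\widehat U|\,d\xi.
\]
Hence, for $\mu_0$ large and $\rho$ small, $\phi_\zeta$ satisfies the assumptions of Proposition \ref{prop:newton}. The constants $C_0$ and $\eta$, and therefore $\eps$, are independent of our parameters.

On $\Omega_0$ we have $|\Psi(\zeta)|\le C'$ for these $\zeta$, so $|\Psi_j|\le C'e^{j\rho}$. The first expression for $g_\zeta$ gives
\[
\sup_{\Omega_0}|g_\zeta|\le C'\mu\,(|\zeta|e^\rho)^\mu,\qquad |\zeta|\le e^{-2\rho}.
\]
This tends to $0$ as $\mu\to\infty$, while $\cM$ is fixed. By Proposition \ref{prop:newton} and Remark \ref{rem:unif}, problem \eqref{eq:v} has a solution on $\Omega_\rho$ which is holomorphic for $|\zeta|<e^{-2\rho}$, bounded by $1$, and $O(|\zeta|^\mu)$. Thus
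\begin{equation}\label{eq:big}
v=\sum_{j\ge\mu}\zeta^jv_j,\qquad \sup_{\Omega_\rho}|v_j|\le e^{2j\rho}.
\end{equation}

\medskip
\noindent{\bf Step 3. From bounds on the real domain to bounds in $X$.}
For $k\ge0$ put
\[
d_k=\frac{\rho\,e^{-2(T+1)/\eps}}{2(k+1)^2},\qquad \Gamma_k=\{0\le t\le T,\ |x|<R_k-c't\},
\]
where $R_0=R-2c'\rho$ and $R_{k+1}=R_k-5d_k$. Put also
\[
Z_0=e^{E/(4\mu)},\qquad Z_{k+1}=Z_k\exp\Big(-\frac E{16\mu(k+1)^2}\Big).
\]
Then $R_k\ge R-C\rho$ and $Z_k\ge e^{E/(8\mu)}$. In Step 4 we will prove by induction on $k$ that
\begin{equation}\label{eq:claim}
\sup_{\Gamma_k}|v_j|\le e^{-E/6}Z_k^{-j}\qquad\text{for }\ 2^k\mu\le j<2^{k+1}\mu.
\end{equation}

Suppose that \eqref{eq:claim} holds for some $k$. For large $\mu$, the ratio of the bounds in \eqref{eq:big} and \eqref{eq:claim} is at most $e^{3j\rho}$. Lemma \ref{lem:two} then gives
\begin{equation}\label{eq:strip}
|v_j(t,x+\ii y)|\le e^{-E/6}Z_k^{-j}e^{2j\rho|y|/d}
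\end{equation}
for $|y|\le d\le d_0$ and $|x|\le R_k-c't-2d$.

Choose $\psi_k$ as in Lemma \ref{lem:bern} with $d=d_k$, equal to $1$ for $|x|\le R_k-c't-4d_k$ and to $0$ for $|x|\ge R_k-c't-3d_k$. Set
\[
V_k=\psi_k\sum_{2^k\mu\le j<2^{k+1}\mu}\zeta^jv_j,
\]
extended by its value at $t=T$ for later times. We apply Lemma \ref{lem:bern} with $\Xi=2j\rho/d_k\le C2^k(k+1)^2\mu$. For $|\zeta|\le Z_{k+1}$ we obtain
\[
\log\|V_k\|_q\le-\frac E6-\frac{2^kE}{16(k+1)^2}+Cq\,\omega\big(C2^k(k+1)^2\mu\big)+\log(2^k\mu)+C'(k+1)^C.
\]
By \eqref{eq:omega}, the third term is at most $C(q/H)\,2^kE/(k+1)^2$. Moreover, $\log\mu=o(E)$ in the Gevrey case, and $\log\mu\le(q/H)E$ in the smooth case. So if $H/q$ and then $\mu$ are large, independently of $k$, we have
\begin{equation}\label{eq:Vk}
\|V_k\|_q\le e^{-E/6}\exp\Big(-\frac{2^kE}{32(k+1)^2}\Big)\le2^{-k-1}e^{-E/6},\qquad |\zeta|\le Z_{k+1}.
\end{equation}

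\medskip
\noindent{\bf Step 4. Doubling the order.}
Let $k\ge0$, and assume \eqref{eq:claim} for all smaller indices. Put $V=\sum_{i<k}V_i$, so that $V=0$ if $k=0$. By \eqref{eq:Vk}, $\|V\|_q\le e^{-E/6}$ for $|\zeta|\le Z_k$. Near $\overline{\Gamma_k}$, the function $V$ is the sum of the terms of \eqref{eq:big} with $j<2^k\mu$. Consider the linear problem
\begin{equation}\label{eq:lin}
\cL\tilde v-f'(\phi_\zeta+V)\tilde v=f(\phi_\zeta+V)-f(\phi_\zeta)-f'(\phi_\zeta+V)V+g_\zeta,\qquad \tilde v|_{t=0}=0.
\end{equation}
Its coefficients and right-hand side are holomorphic in $(z,\zeta)$ near $\overline{\Gamma_k}\times\{|\zeta|\le Z_k\}$. We apply Proposition \ref{prop:lin} on the cone $\overline{\Gamma_k}$, in arbitrarily thin strips. This gives a solution $\tilde v$ on $\Gamma_k$ which is holomorphic in $\zeta$.

The right-hand side of \eqref{eq:lin}, multiplied by $\chi'$, has norm at most $C'e^{-E/3}+e^{-E/5}$, by Taylor's formula and \eqref{eq:gsmall}. Conditions (W1) and (W2) therefore give
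\begin{equation}\label{eq:vt}
\sup_{\Gamma_k}|\tilde v|\le C'e^{-E/5}\le e^{-E/6},\qquad |\zeta|\le Z_k,
\end{equation}
with $C'$ independent of $k$.

For small $\zeta$, subtracting \eqref{eq:lin} from \eqref{eq:v} yields
\[
\big(\cL-f'(\phi_\zeta+V)\big)(v-\tilde v)=O(|v-V|^2)=O\big(|\zeta|^{2^{k+1}\mu}\big)
\]
in a complex neighbourhood of $\overline{\Gamma_k}$. By Proposition \ref{prop:lin} and holomorphic uniqueness, $v-\tilde v=O(|\zeta|^{2^{k+1}\mu})$ at each point of $\Gamma_k$. So the $v_j$ with $j<2^{k+1}\mu$ are Taylor coefficients of $\tilde v$. Cauchy's inequality applied to \eqref{eq:vt} proves \eqref{eq:claim} for the index $k$, which completes the induction.

\subsection{Proof of Theorem \ref{thm:abstract}}

We use \eqref{eq:strip} with $d=d_0$, together with $Z_k\ge e^{E/(8\mu)}$. The series \eqref{eq:big} then converges uniformly for
\[
|\zeta|\le e^{E/(16\mu)},\qquad 0\le t\le T,\qquad |x|<R-C\rho-c't,\qquad |y|\le\frac{d_0E}{64\rho\mu}.
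\]
By \eqref{eq:Vk}, its sum is bounded by $e^{-E/6}$ at real points. Equation \eqref{eq:v}, integrated in $t$, holds for small $\zeta$, and hence for $\zeta=1$ by analytic continuation.

Thus $\phi_1+v|_{\zeta=1}$ is a holomorphic solution of \eqref{eq:semi} with zero data, in a complex neighbourhood of the cone $\{0\le t\le T,\ |x|<R-C\rho-c't\}$. By holomorphic uniqueness its values on this cone do not depend on $\mu$. They tend to those of $u$ as $\mu\to\infty$, so this solution equals $u$. Since $\rho$ can be taken arbitrarily small and $K$ is arbitrary, we conclude that $u\in\gamma^1(\Gamma)$. \qed

\end{document}
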